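# Split decomposition of strongly connected digraphs in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunningham defined the split decomposition for all strongly connected digraphs. Linear-time algorithms are known for undirected graphs (Dahlhaus; Charbit, de Montgolfier and Raffinot). For digraphs the best previous bound is $O(m\log n)$ (Joeris, Lundberg and McConnell). We give a deterministic $O(n+m)$ algorithm for all strongly connected digraphs.

## 1. Introduction

Let $G=(V,E)$ be a strongly connected digraph with $n\ge3$ vertices and $m$ arcs. There are no loops or parallel arcs, but opposite arcs are allowed. A connected undirected graph is the special case in which every arc has its opposite.

A bipartition $\{X,V\setminus X\}$ into nonempty sets is a **split** if the arcs entering $X$ form a Cartesian product, and so do the arcs leaving $X$. It is *trivial* if one side is a single vertex. Two bipartitions *cross* if each side of one meets each side of the other. A split is **strong** if it crosses no split.

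The strong splits correspond to the edges of a tree $T(G)$ with leaf set $V$ and no node of degree two. Deleting an internal node partitions $V$ into its *branches*. The *quotient* at the node is obtained from $G$ by contracting each branch to a vertex. The tree together with its quotients is the **split decomposition** of $G$.

A *circle of transitive tournaments* (CTT) has at least three cyclically ordered vertices and a nonempty set of distinguished vertices called *hinges*. For $u\ne v$, it has the arc $u\to v$ exactly when no hinge lies strictly between $u$ and $v$, going forward from $u$.

**Cunningham's theorem** ([4]; see also [3, §4]). *Each quotient is prime (it has only trivial splits), a complete digraph, a bidirected star, or a CTT. The splits of $G$ are exactly those induced by splits of the quotients. Every bipartition of a complete digraph or a star is a split. The splits of a CTT are its bipartitions into two cyclic intervals.*

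### Previous results

| Input | Time | Reference |
|---|---|---|
| undirected | $O(n+m)$ | Dahlhaus [5]; Charbit, de Montgolfier, Raffinot [2] |
| strongly connected | $O(n^4)$ | Cunningham [4] |
| strongly connected | $O(n^3)$ | Bouchet [1] |
| strongly connected | $O(m\log n)$ | Joeris, Lundberg, McConnell [12] |

The later incremental algorithm of Gioan, Paul, Tedder and Corneil [9] concerns undirected graphs, as does its linear-time version for circle graphs by Paul and Rutter [15]. To my knowledge, the bound of [12] has not been improved.

### The new result

**Theorem 1.** *The split decomposition of a strongly connected digraph can be computed deterministically in $O(n+m)$ time on a RAM with $O(\log n)$-bit words. The output includes all quotients, their types, and the cyclic order and hinges of each CTT.*

This extends the main theorem of [2] to the full generality of Cunningham's theory and removes the logarithmic factor from [12]. In particular, one can find a nontrivial split of a strongly connected digraph, or decide that there is none, in linear time.

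### Method

From [2, 5] we take the idea of combining breadth-first search, modular decomposition and orthogonal families. Those algorithms work layer by layer. In a digraph, a split can be entered in one layer and left in distant ones, so we proceed differently.

Consistently chosen shortest-path trees from and to a root share a path through every split (§3). This reduces the problem to local problems of linear total size (§4). Their solutions give two labelled trees whose common closed sets are exactly the splits (§5). Two strong-component computations then recover the strong splits (§§6–7). This last part is in the spirit of Gabow's minset-poset method [7].

## 2. Tools

Since $m\ge n$, "linear" means $O(m)$. Vertices are numbered, and the in- and out-neighbour lists $N^-(v)$, $N^+(v)$ are sorted. All sorting and grouping is done by bucket sort. Ancestors and descendants include the node itself. We identify a node of a decomposition tree with its set of leaves. Two sets *overlap* if they meet and neither contains the other.

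We use three known results.

**(A) Modular decomposition** [14]. A *module* of a digraph is a set whose members all have the same in-neighbours and the same out-neighbours outside it. In time linear in the digraph one can compute a rooted tree whose internal nodes have at least two children and are *prime*, *linear*, *parallel* or *series*. Between different children of a parallel node there are no arcs. Between different children of a series node all arcs are present. Every nonempty module is a node, a union of consecutive children of a linear node, or a union of children of a parallel or series node.

**(B) Orthogonal families** [13], [2, Theorem 2]. Given subsets of a set $K$, one can compute their *orthogonal tree* in time linear in the input. Its internal nodes have at least two children and are *prime* or *free*. The nonempty sets overlapping no given set are exactly the nodes and the unions of children of free nodes.

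**(C) Tree operations.** Lowest common ancestor (lca) queries take constant time after linear preprocessing [10]. On a fixed rooted tree, a sequence of operations "link a node to its parent" and "find the nearest unlinked ancestor" takes linear total time [8].

Batches of queries for the ancestor at a given depth are answered from the stack of one tree traversal. We also need two small extensions of standard algorithms.

**Lemma 2.** *Result (B) remains true if some sets are specified by listing their complements.*

*Proof.* Add a new element $\infty$ and put $K^*=K\cup\{\infty\}$. Each given set $S$ defines a bipartition $\{S,K^*\setminus S\}$, and we have a list of one of its sides. For any fixed element, two bipartitions cross exactly when their sides avoiding that element overlap.

Let $N$ be the total length of the lists. Choose $x_0\in K^*$ occurring in at most $N/|K^*|$ lists, and complement those lists in time $O(N)$. Apply (B) on $K^*\setminus\{x_0\}$ and attach a leaf $x_0$ to the root. The resulting unrooted tree represents exactly the bipartitions crossing no given one, by its edges and by the unions of branches at free nodes. Root it at $\infty$ and delete $\infty$. ∎

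**Lemma 3.** *Let a digraph have as its nodes the nodes of a rooted forest. Suppose its arcs are given in bundles, each consisting of all arcs from one node to the nodes of an upward path in the forest. In time linear in the number of nodes and bundles, one can compute numbers $t(\alpha)$ such that $t(\beta)\le t(\alpha)$ for each arc $\alpha\to\beta$, and $t(\alpha)=t(\beta)$ exactly when $\alpha,\beta$ lie in the same strong component.*

*Proof.* Run the path-based strong-component algorithm [6], and number components in order of completion. Each node is unvisited, active or completed. The active nodes are partitioned into a stack of provisional components, with the current node in the top one. Provisional components only merge, or become completed as a whole. An arc to an unvisited node causes a recursive visit. An arc to an active node merges the components from that node's up to the top. An arc to a completed node is ignored. Apart from examining arcs, the work is linear.

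Add a dummy root to the forest and keep three structures (C), with find operations $f_0,f_1,f_2$. In the first, link each node when it is visited. In the second and third, link each node when it is completed. The third has additional links, subject to this invariant:

> If an active node is linked, then its nearest non-completed proper ancestor is in the same provisional component.

Merges and completions preserve the invariant. It implies that, for an active node $u$, all non-completed nodes from $u$ up to $f_2(u)$ are in the component of $u$.

To process a bundle, first use $f_0$ repeatedly to find and recursively visit its unvisited nodes. Then apply $f_1$ to its lowest node to get $u$, and repeat the following while $u$ is on the path:

1. Examine the arc to $u$.
2. Unless this is the first iteration, link the node $w$ of the previous iteration in the third structure.
3. Set $w=f_2(u)$ and $u=f_1(\operatorname{parent}(w))$.

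Step 2 preserves the invariant, because $w$ and $u$ are then both in the top component. Every skipped node is completed or already in the top component, so its arc would have no effect. Apart from constant work per bundle, each step is charged to a visit or a new link. ∎

## 3. Two shortest-path trees

Fix a root $r$ and put $V'=V\setminus\{r\}$. Let $\mathcal F$ be the family of sides of splits that avoid $r$. A member of $\mathcal F$ defines a strong split exactly when it overlaps no member, and we then call it *strong*. Let $\operatorname{In}(X)$ be the set of heads of arcs entering $X$, and $\operatorname{Out}(X)$ the set of tails of arcs leaving $X$.

Order vertex sequences first by length and then lexicographically. Let $P(u,v)$ be the least walk from $u$ to $v$. Replacing a contiguous part of a sequence by a smaller sequence makes the whole smaller. Hence every subpath of $P(u,v)$ is itself a least walk.

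The paths $P(r,v)$ therefore form an out-tree $T^+$, and the paths $P(v,r)$ form an in-tree $T^-$. Write $\operatorname{par}^\pm$ for their parent functions and $d^\pm$ for their depths. Breadth-first search with sorted lists computes $T^+$. The vertex $\operatorname{par}^-(v)$ is the least out-neighbour of $v$ that is closer to $r$.

From now on we use only that the order is total, refines length, and has the replacement property. So every statement has a *mirror image*, obtained by reversing all arcs and sequences and exchanging $T^+$ with $T^-$.

An arc is **common** if it lies in both trees. The common arcs form vertex-disjoint paths in $V'$. The maximal such paths, including single vertices, are the **threads**. Let $\operatorname{ex}(v)$ be the $T^-$-parent of the last vertex of the thread of $v$. Uniqueness of $P(u,v)$ gives:

**(U)** *If $v$ is both a $T^+$-descendant and a $T^-$-ancestor of $u$, then the two tree paths from $u$ to $v$ coincide and consist of common arcs.*

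In particular, $\operatorname{ex}(v)$ is never a $T^+$-descendant of $v$.

**Lemma 4.** *Let $X\in\mathcal F$.*

1. *$\operatorname{In}(X)$ is the set of vertices of $X$ with minimum $d^+$. They share one $T^+$-parent, outside $X$. All other vertices of $X$ have their $T^+$-parent in $X$. The mirror statement holds for $\operatorname{Out}(X)$, $d^-$ and $T^-$.*
2. *$X$ contains a path of common arcs, its **spine**, from a vertex $a\in\operatorname{In}(X)$ to a vertex $b\in\operatorname{Out}(X)$. Every arc of $T^-$ entering $X$ has head $a$. Every arc of $T^+$ leaving $X$ has tail $b$.*

*Proof.* (1) Let $D$ be the set of tails of entering arcs, and let $\delta=\min_D d^+$. Every vertex of $X$ has depth at least $\delta+1$, and those of $\operatorname{In}(X)$ have depth exactly $\delta+1$. A vertex of $X$ at that depth has its parent outside $X$. A vertex of $X$ with its parent outside $X$ is in $\operatorname{In}(X)$. For $x\in\operatorname{In}(X)$, the path $P(r,x)$ is the least walk from $r$ to $D$, followed by $x$. So the parent does not depend on $x$.

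(2) A shortest path enters $X$ at most once: if it used entering arcs $u\to v$ and later $u'\to v'$, then $u\to v'$ would be a shortcut. Likewise it leaves $X$ at most once.

Let $\sigma$ be the least path in $G[X]$ from $\operatorname{In}(X)$ to $\operatorname{Out}(X)$. It exists by strong connectivity. Call its ends $a,b$. If a least walk starts and ends outside $X$ and meets $X$, then its part in $X$ can be replaced by $\sigma$, and so equals $\sigma$. This proves the claims about entering and leaving tree arcs. The same replacement shows that $P(r,b)$ ends with $\sigma$ and $P(a,r)$ begins with $\sigma$. Thus the arcs of $\sigma$ are common. ∎

Whenever $X$ is understood, $a,b$ denote the ends of its spine and $\pi$ denotes the shared $T^-$-parent of $\operatorname{Out}(X)$. The $T^+$-ancestors of $b$ in $X$ are exactly the spine vertices. The $T^-$-path from any vertex of $X$ stays in $X$ until it reaches $\pi$.

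Let $W_p^\pm$ consist of $p$ and its children in $T^\pm$, with $r$ omitted. For $x\in W_p^+$ and $s\in W_\ell^-$, put

$$
I_p(x)=\begin{cases}\emptyset&x=p,\\N^-(x)&x\ne p,\end{cases}
\qquad
O_\ell(s)=\begin{cases}\emptyset&s=\ell,\\N^+(s)&s\ne\ell.\end{cases}
$$

An **in-bond** of $Y\subseteq V'$ is a pair $x,y\in Y\cap W_p^+$, for some $p$, such that $I_p(x)\triangle I_p(y)\subseteq Y$. **Out-bonds** are defined in the same way from $W_\ell^-$ and $O_\ell$. A bond of $Y$ is also a bond of every superset of $Y$.

**Lemma 5.**

1. *If $X\in\mathcal F$, then any two vertices of $X\cap W_p^+$ form an in-bond, and in-bonds connect $X$.*
2. *If in-bonds connect $Y\subseteq V'$, then the arcs entering $Y$ form a product.*

*The mirror statements hold for out-bonds.*

*Proof.* (1) Use Lemma 4(1). If $p\in X$, then $I_p(x)\subseteq X$ for every $x\in X\cap W_p^+$. If $p\notin X$, these vertices all lie in $\operatorname{In}(X)$ and have the same outside in-neighbours. Finally, every vertex of $X$ is joined through parents in $X$ to $\operatorname{In}(X)$, which is a set of siblings.

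(2) Take $x\in\operatorname{In}(Y)$, with $T^+$-parent $p$. Let $Z$ be the set of children $y\in Y$ of $p$ with $N^-(y)\setminus Y=N^-(x)\setminus Y$. A pair in some $W_q^+$ with exactly one vertex descending from $Z$ must have $q=p$. By the definition of $Z$, such a pair is not an in-bond. So all of $Y$ descends from $Z$, and $Z$ is the set of vertices of minimum depth in $Y$. Since $x$ was arbitrary, $\operatorname{In}(Y)=Z$. ∎

## 4. Blocks

Fix a vertex $p$ whose set $C$ of $T^+$-children is nonempty, and put $W=W_p^+$. Define $\lambda(x)=\operatorname{ex}(x)$ for $x\in C$, and $\lambda(p)=\operatorname{par}^-(p)$ if $p\ne r$. Partition $W$ into the nonempty **groups**

$$\Gamma_\ell=\{x\in W:\lambda(x)=\ell\}.$$

Put $\ell^*=\operatorname{ex}(p)$, or $\ell^*=r$ if $p=r$. Then $\ell^*$ is not a proper $T^+$-descendant of $p$.

Let $g(\ell)$ be the $T^+$-ancestor of $\ell$ in $C$ if there is one, and $p$ otherwise. Each group defines a **block**:

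$$B_{\ell^*}=\Gamma_{\ell^*},\qquad B_\ell=\Gamma_\ell\cup\{g(\ell)\}\quad(\ell\ne\ell^*).$$

In the second case $g(\ell)$ is the **anchor** of the block, and we write $\operatorname{next}(x)=g(\ell)$ for $x\in\Gamma_\ell$.

**Lemma 6.** *From any vertex of $W$, iterating $\operatorname{next}$ reaches $\Gamma_{\ell^*}$. Hence the blocks can be ordered, starting with $B_{\ell^*}$, so that each later block meets the union of the earlier ones exactly in its anchor.*

*Proof.* Suppose $p\ne r$. If $p$ ends its thread, then $p\in\Gamma_{\ell^*}$. Otherwise $\operatorname{next}(p)$ is its successor on the thread, which lies in $\Gamma_{\ell^*}$. It remains to exclude a cycle inside $C$.

Let $\omega(v)$ be the least walk from $r$ to $r$ through $v$, namely $P(r,v)$ followed by $P(v,r)$. Suppose $x\in C$, $\ell=\operatorname{ex}(x)$ and $g(\ell)\in C$. The walk $\omega(x)$ follows the thread of $x$ to its end and then reaches $\ell$ by an arc not in $T^+$. Replacing this prefix by $P(r,\ell)$ shows that $\omega(\ell)<\omega(x)$. Since $\omega(\ell)$ passes through $g(\ell)$, we get $\omega(g(\ell))<\omega(x)$. ∎

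We will use the following observation twice.

**(G)** *If $X\in\mathcal F$ meets $C$ and $\ell\in X$, then $g(\ell)\in X$.*

Indeed, if $g(\ell)\in C$, then it is an ancestor of $\ell$ of depth at least $\min_X d^+$, so Lemma 4(1) applies. If $g(\ell)=p\notin X$, then $X$ consists of proper $T^+$-descendants of $p$, whereas $\ell$ is not one.

**Lemma 7.** *For $X\in\mathcal F$, the set $X\cap W$ is connected by pairs of its vertices that share a block.*

*Proof.* By Lemma 6 we may assume $2\le|X\cap W|<|W|$. By Lemma 4 there are two cases.

- **(i)** $p\notin X$. Then $X\cap W=\operatorname{In}(X)$, and the only spine vertex in $C$ is $a$.
- **(ii)** $p\in X$, and some child of $p$ is outside $X$. Then $p=b$, and no spine vertex is in $C$.

In both cases $\ell^*\notin X$. In (i) this holds because $X$ consists of proper $T^+$-descendants of $p$. In (ii), $\ell^*$ is a proper $T^-$-ancestor of $b$.

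Call $x\in X\cap W$ *terminal* if $x\in\Gamma_{\ell^*}$ or $\operatorname{next}(x)\notin X$. By Lemma 6, it suffices to show that all terminal vertices lie in one group. By (G), a vertex $x$ with $\lambda(x)\in X$ is not terminal.

If $x\in X\cap C$ is not on the spine, then its thread cannot leave $X$ after $x$, by Lemma 4(2). So $\lambda(x)\in X\cup\{\pi\}$, and $x$ can be terminal only if $\lambda(x)=\pi$.

In case (ii) we also have $\lambda(p)=\pi$, and we are done. In case (i), if the arc $b\to\pi$ is not common, then $\lambda(a)=\pi$, and again we are done. If it is common, then $\pi$ is a $T^+$-descendant of $a$. Hence $\pi\ne\ell^*$ and $g(\pi)=a\in X$, so only $a$ can be terminal. ∎

For $x\in B_\ell$, let $s_x$ be the $T^-$-child of $\ell$ that is a $T^-$-ancestor of $x$, if there is one. Otherwise put $s_x=\ell$, which can happen only for the anchor. In all cases $s_x\in W_\ell^-$.

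**Lemma 8.** *Let $X\in\mathcal F$ and $|X\cap B_\ell|\ge2$. For every $x\in B_\ell$, we have $x\in X$ if and only if $s_x\in X$.*

*Proof.* Put $J=X\cap B_\ell$. Note that $X$ meets $C$.

*Step 1: $\ell\in X\cup\{\pi\}$.* Suppose not, and take any $x\in J\cap\Gamma_\ell$. Its $T^-$-path reaches $\pi$ strictly before $\ell$. So $x\ne p$, and this path leaves $X$ by a common arc. Thus $x$ is on the spine. The spine has at most one vertex in $C$, so $J$ consists of $x$ and the anchor $g$.

If $g\in C$, then $\ell$ is a $T^+$-descendant of $g$. It is also a $T^-$-ancestor of $g$, through $\pi$. By (U) the arc $s_x\to\ell$ is common, contradicting $\ell=\operatorname{ex}(x)$.

If $g=p$, then $p\in X$ precedes $x$ on the spine. So $\ell=\operatorname{ex}(p)=\ell^*$. But $B_{\ell^*}$ has no anchor.

*Step 2: if $x\in J$, then $s_x\in X$.* If $\ell\in X$, then $s_x$ equals $\ell$ or lies on the $T^-$-path from $x$ to $\ell$, which stays in $X$. If $\ell=\pi$, then $s_x\in\operatorname{Out}(X)$.

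*Step 3: if $y\in B_\ell\setminus X$, then $s_y\notin X$.* Suppose $s_y\in X$. If $s_y=\ell$, then $y$ is the anchor, contradicting (G). So $s_y\ne\ell$, and the $T^-$-path from $y$ to $s_y$ enters $X$ at $a$.

If $y\in C$, this path also lies in $T^+$, by definition for a group member and by (U) for the anchor. Then $d^+(a)>d^+(y)$, which is impossible because $X$ meets $C$.

If $y=p$, then $p\notin X$, so $a\in C$. By (U), the arc $p\to a$ is common. Thus $\lambda(p)=a\ne\ell$, and $p$ is the anchor. Hence $\ell$ is not a proper $T^+$-descendant of $p$. By Step 1, this forces $\ell=\pi$ with $b\to\pi$ not common. Since $p$ and the spine lie on one thread, $\ell=\ell^*$. But $B_{\ell^*}$ has no anchor. ∎

Within a block, write $I(x)=I_p(x)$ and $O(x)=O_\ell(s_x)$. Lemmas 5 and 8 give

$$
I(x)\triangle I(y)\subseteq X\quad\text{and}\quad O(x)\triangle O(y)\subseteq X
\qquad(X\in\mathcal F,\ x,y\in X\cap B_\ell).\tag{1}
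$$

## 5. Describing the splits by labelled trees

A **labelled tree** is a tree whose nodes are the vertices of $V'$ and some extra nodes called **hubs**. Hubs have degree at least three and are pairwise nonadjacent. Each edge $e$ has a label $L(e)\subseteq V'$ containing its non-hub ends.

A label is stored as a union of *pieces*, each a single vertex or an interval of an adjacency list of $G$. The *size* of the tree is its number of edges plus its number of pieces.

A set $Y\subseteq V'$ **spans** $e$ if $e$ lies on the tree path between two vertices of $Y$. It is **closed** if $L(e)\subseteq Y$ for every edge $e$ that it spans.

**Proposition 9.** *In linear time one can build a labelled tree $R^+$ of size $O(m)$ such that:*

1. *Every member of $\mathcal F$ is closed.*
2. *The arcs entering any closed set form a product.*
3. *If $e,e'$ are edges at the same hub, and $Y,Y'\in\mathcal F$ contain $L(e),L(e')$ respectively, then $Y\cup Y'\in\mathcal F$.*

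We build a tree on each block $B=B_\ell$, for each $p$, and take the union.

### 5.1 Decomposing a block

Define a digraph $Q$ on $B$. For $x\ne y$, it has the arc $x\to y$ exactly when $s_x\ne\ell$, $y\ne p$, and $s_x\to y$ is an arc of $G$.

For $X\in\mathcal F$, the set $J=X\cap B$ is a module of $Q$. To see this, assume $|J|\ge2$ and let $y\in B\setminus J$. Then $y,s_y\notin X$ by Lemma 8. For $x\in J$:

- $x\to y$ is in $Q$ exactly when $y\ne p$ and $y\in O(x)$;
- $y\to x$ is in $Q$ exactly when $s_y\ne\ell$ and $s_y\in I(x)$.

By (1), neither condition depends on $x$.

Compute the modular decomposition of $Q$. The *representative* of a subset of $B$ is its first element in a fixed order, specified in §5.3. At a parallel or series node, let $K$ be the set of representatives of the children. For $z\in V$, put

$$A_z=\{x\in K:z\in I(x)\},\qquad A'_z=\{x\in K:z\in O(x)\}.$$

Define $S_z=A_z$ and $S'_z=A'_z$, except that we take complements in the following cases.

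| Node | $S_z=K\setminus A_z$ when | $S'_z=K\setminus A'_z$ when |
|---|---|---|
| series | $d^-(z)=d^-(\ell)+1$ | $d^+(z)=d^+(p)+1$ |
| parallel | $d^-(z)\le\min\{d^-(p),d^-(\ell)\}$ | $d^+(z)\le\min\{d^+(p),d^+(\ell)\}$ |

**Lemma 10.** *For $X\in\mathcal F$, the set $X\cap K$ overlaps no $S_z$ and no $S'_z$.*

*Proof.* Assume $2\le|X\cap K|<|K|$. If $z\notin X$, then by (1) each of $S_z,S'_z$ contains or avoids $X\cap K$. For $z\in X$, we show that $S_z,S'_z\subseteq X$.

Take any $x\in K\cap X$ and $y\in K\setminus X$. Then $s_x\in X$ and $s_y\notin X$. The two arcs of $Q$ between $x$ and $y$ are both present at a series node and both absent at a parallel node.

*Case $p\in X$, $\ell\notin X$.* The arcs $p\to y$ and $s_x\to\ell$ leave $X$. So $s_x\to y$ is in $G$, and $x\to y$ is in $Q$. But $p\in X$ gives $I(x)\subseteq X$, so $y\to x$ is not in $Q$. This case is impossible.

*Case $p\notin X$, $\ell\in X$.* The arcs $p\to x$ and $s_y\to\ell$ enter $X$, so $y\to x$ is in $Q$. But $O(x)\subseteq X$, so $x\to y$ is not. This case is also impossible.

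*Case $p,\ell\notin X$.* Now $x\in\operatorname{In}(X)$ and $s_x\in\operatorname{Out}(X)$. Hence $\min_Xd^+=d^+(p)+1$ and $\min_Xd^-=d^-(\ell)+1$. By the product property, $y\in A_z$ exactly when $z\in\operatorname{Out}(X)$ and $x\to y$ is in $Q$. By the table, this is exactly when $A_z$ is complemented. Similarly, $y\in A'_z$ exactly when $z\in\operatorname{In}(X)$ and $y\to x$ is in $Q$, which is exactly when $A'_z$ is complemented. Thus $y\notin S_z\cup S'_z$.

*Case $p,\ell\in X$.* Since $O(x)\subseteq X$, the node is parallel. The arc $p\to y$ leaves $X$, and $s_y\to\ell$ enters $X$. So the two minima in the table equal $\min_Xd^-$ and $\min_Xd^+$. Moreover, $y\in A_z$ exactly when $z\in\operatorname{Out}(X)$, and $y\in A'_z$ exactly when $z\in\operatorname{In}(X)$. Again $y\notin S_z\cup S'_z$. ∎

### 5.2 The tree and its labels

Call a member of a block **heavy** if it is the anchor, or if it belongs to the group and is the thread successor of $p$. Other members are **light**. The thread successor of $p$ belongs to $\Gamma_{\ell^*}$, whose block has no anchor. So each block has at most one heavy member.

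At each parallel or series node, take the sets $S_z$ for which $A_z$ contains a light member, and the sets $S'_z$ for which $A'_z$ does. Replace the node by the orthogonal tree of these sets, with each leaf of that tree standing for the child it represents.

This gives a rooted tree $\mathcal T_B$ with prime, linear and free nodes. By (A), (B) and Lemma 10:

**(T)** *Each nonempty set $X\cap B$, with $X\in\mathcal F$, is a node of $\mathcal T_B$, a union of consecutive children of a linear node, or a union of children of a free node.*

At each free node with at least three children, join the representatives of the children to a new hub. At every other internal node, join them by a path, in the given order if the node is linear. By induction on $\mathcal T_B$, the result is a tree on $B$ and its hubs.

By Lemma 6, the block trees for a fixed $p$ together form a tree on $W_p^+$ and its hubs. Gluing these along $T^+$ gives a tree $R^+$.

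Consider a hub with neighbour set $K_0$. Each set used in the orthogonal tree contains the corresponding free node, avoids it, or lies inside one child. Otherwise it would overlap a union of children. For each unused set, the corresponding $A_z$ or $A'_z$ has at most one element. Therefore:

**(H)** *For every $z$, the test "$z\in I(x)$" divides $K_0$ into two parts, one of which has at most one element. The same holds for "$z\in O(x)$".*

Define the labels as follows.

- An edge $xy$ with no hub end has label $\{x,y\}\cup(I(x)\triangle I(y))$.
- The edge $e_x$ from a hub to $x\in K_0$ has a label consisting of $x$, $s_x$, and every $z$ for which one of the two tests separates $x$ from all other members of $K_0$.

By (H), for distinct $x,y\in K_0$,

$$(I(x)\triangle I(y))\cup(O(x)\triangle O(y))\subseteq L(e_x)\cup L(e_y).\tag{2}$$

*Proof of Proposition 9(1).* Let $X\in\mathcal F$. By Lemmas 5 and 7, $X$ is connected by pairs sharing a block. By (T), each $X\cap B$ is connected in the block tree using only its own vertices and hubs. So every non-hub node on a path between two vertices of $X$ belongs to $X$.

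Thus a spanned edge $xy$ has $x,y\in X$. A spanned hub edge $e_x$ has $x$ and some other neighbour $y$ of the hub in $X$. In both cases (1) and Lemma 8 put the label inside $X$. Taking $X=V'$ also shows that no label contains $r$.

*Proof of (2).* Let $Y$ be closed. All non-hub nodes on a path between two vertices of $Y$ belong to $Y$. Consecutive ones form in-bonds, by the labels and inclusion (2). Apply Lemma 5(2).

*Proof of (3).* Let $e=e_x$ and $e'=e_y$. Each of $Y,Y'$ is connected by in-bonds, and also by out-bonds. By inclusion (2), the vertices $x,y$ coincide or form an in-bond of $Y\cup Y'$. Likewise $s_x,s_y$ coincide or form an out-bond. Apply Lemma 5(2) and its mirror image.

### 5.3 Running time

The threads, groups, anchors and vertices $s_x$ are found by bucket sorting and $O(n)$ ancestor queries.

Give a light member $x$ the weight $1+|I(x)|+|O(x)|$. There are two kinds of light member.

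- The vertex $p$ in its own group has weight $1+|N^+(p)|$. It occurs once for each $p$.
- Any other light member $x$ is the first vertex of a thread, and $s_x$ is the last. It occurs once for each thread.

So the total light weight over all blocks is $O(m)$. Give a heavy member weight one plus the total light weight of its block. The total weight is still $O(m)$.

Let $u$ be the heavy member of a block. For each entry of a light list $I(x)$ in that block, we need its position in $I(u)$, if it occurs there. We need the same for $O$. Group these $O(m)$ queries, over all blocks, by the adjacency list being searched. One scan of each list then answers them all.

Every arc of $Q$ has a light end and can be read from that end's lists. Scanning $O(x)$ gives the arcs out of a light member $x$. Looking for $s_u$ in $I(x)$ gives the arc from $u$. Thus building and decomposing $Q$ takes time linear in the weight of the block.

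Choose representatives by minimum weight, with ties broken by vertex number. In any rooted tree on $B$ whose internal nodes have at least two children,

$$\sum_{\text{internal nodes}}\ \sum_{\text{children }c}\operatorname{weight}(\operatorname{rep}(c))\le2\operatorname{weight}(B).\tag{3}$$

Indeed, each member ceases to be a representative at most once. The member that survives at a node weighs no more than one that ceases there.

At a parallel or series node, the required lists $A_z,A'_z$ are built in time $O(\operatorname{weight}(K))$. Lemma 2 gives the orthogonal tree within the same bound, without expanding complements.

To compute $L(e_x)$, let $y,y'$ be the next two hub neighbours in a cyclic order. By (H), a test separates $x$ from all other neighbours exactly when it separates $x$ from both $y$ and $y'$. So every label is obtained by Boolean operations on the lists of at most three members. Each representative is used a constant number of times per node.

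Merge the light lists explicitly. Their entries cut a heavy list into intervals, each wholly included in or excluded from the result. The precomputed positions give these intervals. Hence both the time and the number of pieces are linear in the weights involved.

Summing with (3) completes the proof of Proposition 9. ∎

Let $R^-$ be the mirror construction. Proposition 9 and its mirror image give

$$\mathcal F=\{Y\ne\emptyset:\ Y\text{ is closed in both }R^+\text{ and }R^-\}.\tag{4}$$

## 6. Ordering closures

Consider a constant number of labelled trees on $V'$, of total size $O(m)$. The sets closed in all of them include $V'$ and are stable under intersection. For an edge $e$ of any of the trees, let $\operatorname{cl}(e)$ be the least such set containing $L(e)$.

**Lemma 11.** *In linear time one can assign positive integers $t(e)=O(m)$ to the edges so that:*

1. *If $\operatorname{cl}(e)$ spans $e'$, then $t(e')\le t(e)$.*
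2. *If $t(e)=t(e')$, then $\operatorname{cl}(e)=\operatorname{cl}(e')$.*

*Proof.* Root each tree at a non-hub node. For every other non-hub node $v$, let $\operatorname{up}(v)$ be its nearest non-hub proper ancestor. Choose a non-hub end $v_e$ of each edge $e$.

We build a digraph in which each node $\alpha$ carries a set $V(\alpha)\subseteq V'$. There is an *edge node* for each edge $e$, carrying $L(e)$. There are also *pair nodes* of three kinds:

- (i) the pairs $\{v,\operatorname{up}(v)\}$ in each tree;
- (ii) the pairs of consecutive entries, both different from $r$, of each adjacency list;
- (iii) for each piece of each $L(e)$, the pair consisting of $v_e$ and the first entry of the piece.

An edge node $e$ has arcs to its pairs of kind (iii), and to the pairs of kind (ii) inside its pieces. A pair node $\{x,y\}$ has arcs, in each tree, to all edges on the $x$–$y$ path and to all pairs of kind (i) lying on that path.

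These arcs form $O(m)$ bundles as in Lemma 3. To see this, note that the edges of a rooted tree form a forest under the parent-edge relation. So do its pairs of kind (i), and a tree path gives at most two upward paths in each of these forests. The pairs of kind (ii) from one list form a path. The ends of all bundles are found by lca and ancestor queries. Let $t$ be the numbering from Lemma 3.

For each arc $\alpha\to\beta$, any set that is closed in all the trees and contains $V(\alpha)$ also contains $V(\beta)$. This proves assertion 2.

For assertion 1, let $Y$ be the union of the sets carried by the nodes reachable from $e$. Consider the undirected graph formed by the reachable pairs, and let $Z$ be its component containing $v_e$. We show by induction along arcs that every reachable node carries a subset of $Z$.

The pairs to which an edge node $f$ points connect $L(f)$. So $L(f)\subseteq Z$ as soon as $v_f\in Z$, and in particular $L(e)\subseteq Z$.

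Now let $\{x,y\}\subseteq Z$ be a reachable pair. In each tree, every non-hub node on the $x$–$y$ path is an ancestor of $x$ or of $y$. It is joined to that vertex by pairs of kind (i) on the path, all of which are reachable. So it lies in $Z$. Hence every out-neighbour of the pair carries a subset of $Z$.

Thus the reachable pairs connect $Y$. Every edge spanned by $Y$ therefore lies on the tree path of a reachable pair, and so is reachable. It follows that $Y$ is closed in all the trees, so $\operatorname{cl}(e)\subseteq Y$. Every edge spanned by $\operatorname{cl}(e)$ is then reachable from $e$, which proves assertion 1. ∎

## 7. Proof of Theorem 1

### 7.1 A tree in which every strong set is connected

Apply Lemma 11 to $R^+$ and $R^-$. By (4), every $\operatorname{cl}(e)$ belongs to $\mathcal F$. At each hub of $R^+$, sort the neighbours $x$ by $t(e_x)$, and replace the hub by a path through them in this order. This gives a tree $H$ on $V'$.

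**Lemma 12.** *Every strong $X\in\mathcal F$ induces a connected subgraph of $H$.*

*Proof.* Since $X$ is closed in $R^+$, it suffices to show that the neighbours of each hub that lie in $X$ are consecutive. Suppose $x,y,z$ occur in this order, with $x,z\in X$ and $y\notin X$.

The set $X$ spans $e_z$, so $\operatorname{cl}(e_z)\subseteq X$, whereas $y\in\operatorname{cl}(e_y)$. By Lemma 11(2),

$$t(e_x)\le t(e_y)<t(e_z).$$

By Proposition 9(3), $\operatorname{cl}(e_x)\cup\operatorname{cl}(e_y)$ belongs to $\mathcal F$. It meets $X$ and is not contained in $X$. Since $X$ is strong, it contains $X$, and hence $z$. So one of the two closures spans $e_z$, contradicting Lemma 11(1). ∎

### 7.2 A hierarchy containing every strong set

Label each edge of $H$ by its two ends. Apply Lemma 11 again, now to $R^+$, $R^-$ and $H$. The nonempty sets closed in all three trees are the members of $\mathcal F$ that are connected in $H$. These include all strong sets.

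Let $X$ be strong. Let $e'$ be an edge of $H$ inside $X$, and let $e$ be an edge of $H$ with exactly one end in $X$. Then

$$\operatorname{cl}(e')\subseteq X\subsetneq\operatorname{cl}(e),$$

because $\operatorname{cl}(e)\in\mathcal F$ cannot overlap $X$. Lemma 11 gives $t(e')<t(e)$.

Start from singletons and insert the edges of $H$ in nondecreasing order of $t$. Record the merges in a binary tree $\mathcal H$ with leaf set $V'$. This takes linear time by (C). All edges inside a strong set are inserted before any edge leaving it. So **every strong set is a node of $\mathcal H$**.

### 7.3 Discarding the non-splits

Add a new root above $\mathcal H$, with $r$ as its other child. For all nodes $X\subseteq V'$ we compute three numbers by lca queries and subtree sums.

- **The number of entering arcs.** This is the sum of the in-degrees in $X$, minus the number of arcs whose ends have their lca in the subtree of $X$.
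- **The number of their heads.** This is $|X|$ minus the number of vertices $v$ for which the lca of $N^-(v)\cup\{v\}$ is in that subtree.
- **The number of their tails.** This is the number of sets $N^+(u)\cup\{u\}$ that meet $X$, minus $|X|$.

For the last count we use Hui's method [11]. For each set, put $+1$ on each of its leaves, and $-1$ on the lca of each two of its leaves that are consecutive from left to right. A subtree then has sum $1$ if it meets the set, and $0$ otherwise.

The entering arcs form a product exactly when the first number is the product of the other two. Test the leaving arcs in the same way.

Keep the nodes that pass both tests. They form a laminar subfamily of $\mathcal F$ containing all strong sets. Attach $r$ to the node $V'$ of its inclusion tree, and call the result $T$. Then $T(G)$ is obtained from $T$ by contracting the edges whose splits are not strong.

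The quotients of $T$ can be built in linear time. Each arc of $G-r$ gives one arc between two children of the lca of its ends, and duplicates are removed by sorting. By Lemma 4(1), the parent branch of a node $X$ has an arc to a child $X_i$ exactly when $\min_{X_i}d^+=\min_Xd^+$. Arcs to the parent branch are determined in the same way by $d^-$. In particular, the quotients have total size $O(m)$.

Since each branch is a side of a split, the arcs from a branch $Y$ to a branch $Y'$ are either absent or form all of $\operatorname{Out}(Y)\times\operatorname{In}(Y')$. So a union of branches defines a split of $G$ exactly when it defines a split of the quotient.

### 7.4 Discarding the splits that are not strong

In any quotient, let $\operatorname{succ}(v)$ be an out-neighbour of $v$ that minimizes (in-degree, out-degree) lexicographically. Let $\operatorname{pred}(v)$ be an in-neighbour that minimizes (out-degree, in-degree).

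**Lemma 13.** *In a CTT, these are the cyclic successor and predecessor of $v$.*

*Proof.* The out-neighbours of $v$ are the next vertices $v_1,\dots,v_j$ in cyclic order, and $v_i$ is not a hinge for $i<j$. For such $i$,

$$N^-(v_{i+1})=(N^-(v_i)\cup\{v_i\})\setminus\{v_{i+1}\}.$$

So the in-degree increases strictly unless $v_{i+1}\to v_i$. In that case the in-degrees are equal and $v_{i+1}$ is the only hinge. Then $v_i$ has out-degree one and $v_{i+1}$ has out-degree at least two. The statement for $\operatorname{pred}$ follows by reversal. ∎

Consider an edge of $T$ between two internal nodes, with quotients $D_1,D_2$. Let $\mu_i$ be the vertex of $D_i$ corresponding to this edge. Put $a_1=\operatorname{succ}(\mu_1)$ in $D_1$ and $a_2=\operatorname{pred}(\mu_2)$ in $D_2$.

**Lemma 14.** *The split of this edge is not strong if and only if the union of the branches $a_1,a_2$ is a side of a split.*

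*Proof.* Both quotients have at least three vertices. So if the union is a side of a split, that split crosses the split of the edge.

Conversely, suppose the split of the edge is not strong. Its ends contract to one node of $T(G)$, and the quotient there has a nontrivial split. All branches of $D_1,D_2$ are unions of branches at that node. If its quotient is complete or a star, the claim is immediate.

Otherwise its quotient is a CTT, and all these branches are cyclic intervals. Contracting intervals of a CTT, leaving at least three vertices, gives a CTT whose hinges are the intervals containing a hinge. So $D_1,D_2$ are CTTs in the induced cyclic orders. By Lemma 13, $a_1$ is the first interval on its side of the edge, and $a_2$ is the last interval on the other side. Their union is a cyclic interval, and hence a side of a split. ∎

We test this condition in the quotient obtained by contracting the edge. Let $J_i(v)$ be the set of in-neighbours of $v$ in $D_i$ outside $\{a_i,\mu_i\}$. The in-neighbours outside the pair $\{a_1,a_2\}$ are:

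- for $a_1$: the set $J_1(a_1)$, together with $J_2(\mu_2)$ if $\mu_1\to a_1$;
- for $a_2$: the set $J_2(a_2)$, together with $J_1(\mu_1)$ if $\mu_2\to a_2$.

The arcs entering the pair form a product exactly when one of these two sets is empty or they are equal. Compare sorted lists, stopping at the first difference. This takes $O(\deg\mu_1+\deg\mu_2)$ time, and the leaving arcs are handled in the same way. Each quotient vertex corresponds to just one tree edge, so all tests together take linear time.

Contract all edges found not to be strong. This gives $T(G)$. Rebuild its quotients as in §7.3.

### 7.5 Identifying the quotient types

Complete digraphs and stars are recognized directly. To recognize a CTT, first check that $\operatorname{succ}$ is a single cycle through all vertices. In a CTT, a vertex is a hinge exactly when its cyclic predecessor has out-degree one. Mark the hinges by this rule and check that there is at least one. Then check that each vertex has the prescribed interval as its out-neighbourhood. This takes time linear in the quotient. By Cunningham's theorem, all remaining quotients are prime.

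Every step takes $O(n+m)$ time, which proves Theorem 1. ∎

## References

1. A. Bouchet. Digraph decompositions and Eulerian systems. *SIAM J. Algebraic Discrete Methods* 8 (1987).
2. P. Charbit, F. de Montgolfier, M. Raffinot. Linear time split decomposition revisited. *SIAM J. Discrete Math.* 26 (2012). arXiv:0902.1700.
3. B. Courcelle. The monadic second-order logic of graphs XVI: Canonical graph decompositions. *Logical Methods in Computer Science* 2(2) (2006).
4. W. H. Cunningham. Decomposition of directed graphs. *SIAM J. Algebraic Discrete Methods* 3 (1982).
5. E. Dahlhaus. Parallel algorithms for hierarchical clustering and applications to split decomposition and parity graph recognition. *J. Algorithms* 36 (2000).
6. H. N. Gabow. Path-based depth-first search for strong and biconnected components. *Inform. Process. Lett.* 74 (2000).
7. H. N. Gabow. The minset-poset approach to representations of graph connectivity. *ACM Trans. Algorithms* 12 (2016).
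8. H. N. Gabow, R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. System Sci.* 30 (1985).
9. E. Gioan, C. Paul, M. Tedder, D. Corneil. Practical and efficient split decomposition via graph-labelled trees. *Algorithmica* 69 (2014).
10. D. Harel, R. E. Tarjan. Fast algorithms for finding nearest common ancestors. *SIAM J. Comput.* 13 (1984).
11. L. C. K. Hui. Color set size problem with applications to string matching. *Proc. CPM* (1992).
12. B. L. Joeris, S. Lundberg, R. M. McConnell. $O(m\log n)$ split decomposition of strongly-connected graphs. *Discrete Appl. Math.* 158 (2010).
13. R. M. McConnell. A certifying algorithm for the consecutive-ones property. *Proc. SODA* (2004).
14. R. M. McConnell, F. de Montgolfier. Linear-time modular decomposition of directed graphs. *Discrete Appl. Math.* 145 (2005).
15. C. Paul, I. Rutter. Circle graphs can be recognized in linear time. *Proc. STACS* (2026). arXiv:2512.23492.
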